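\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\setenumerate{label=\textup{(}\roman*\textup{)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\title[A polynomial Szemer\'edi theorem for M\"obius maps]{Periodic nilsequences and a polynomial Szemer\'edi theorem for M\"obius maps}
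\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bergelson--Leibman theorem finds polynomial configurations in every dense subset of $\FF_p$. For rational functions in place of polynomials, work of Bourgain and Chang and of Hong and Lim treats linearly independent configurations of three points.

We prove a Szemer\'edi theorem, with an asymptotic formula, for configurations in which each shift is a polynomial in one of several M\"obius maps with distinct poles. The length and the linear dependencies are arbitrary. For instance, a dense subset of $\FF_p$ contains all of $x+iy$, $x+i/y$ and $x+i/(y+1)$, $0\le i\le k$, for a positive proportion of the pairs $(x,y)$.

A compression argument, which replaces repeated differencing, reduces the problem to periodic nilsequences. We then show that these become independent when composed with M\"obius maps having distinct poles.
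\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A principal use of inverse theorems for the Gowers norms is to count configurations in dense sets. The benchmark for which configurations must occur is the polynomial Szemer\'edi theorem \cite[Theorem B]{bl}. Over prime fields it takes the following form.\footnote{By \cite{bl} there is an $N$ such that any subset of $[N]^{kd}$ of density $\delta/2$ contains $n$ and all of $n+\sum_e t^e\mathbf{e}_{i,e}$, $i\le k$, for some $n$ and some $t\in[N]$. Apply this to the preimage of $A$ under $n\mapsto x+\sum_{i,e}n_{i,e}P_{i,e}(w)$, where $P_{i,e}$ is the degree $e$ part of $P_i$, and average over $x$ and $w$. If $p\le N$, the terms with $z=0$ suffice.}

\begin{theorem}[Bergelson--Leibman]
\label{thm:bl}
Let $P_1,\dots,P_k\colon\FF_p^r\to\FF_p^m$ be polynomial maps of degree at most $d$ vanishing at $0$, and let $A\subseteq\FF_p^m$ have density at least $\delta>0$. Then
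\[
\EE_{x\in\FF_p^m,\,z\in\FF_p^r}\prod_{i=1}^k 1_A(x+P_i(z))\gg_{r,k,d,\delta}1 .
\]
\end{theorem}

In a field it is natural to allow division as well. Bourgain and Chang \cite{bc} counted the configurations $x$, $x+y$, $x+1/y$, and asked about other rational functions and about longer configurations. Peluse \cite{peluse} treated any number of linearly independent polynomials, and Hong and Lim \cite{hl} treated $x$, $x+R_1(y)$, $x+R_2(y)$ for rational functions with $1,R_1,R_2$ linearly independent. Longer rational configurations are raised as a problem in \cite{hl} and in \cite{hong}, where one special multidimensional family is handled. The difficulty is that differencing does not simplify a rational function. Nor is there a theorem over $\ZZ$ to fall back on, so even the existence of configurations is in question.

We consider configurations built from the following pieces.

\begin{definition}
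A \emph{M\"obius map} over $\FF_p$ is a function $\gamma(y)=(ay+b)/(cy+d)$ with $a,b,c,d\in\FF_p$ and $ad\ne bc$. Its \emph{pole} is the point $\gamma^{-1}(\infty)\in\PP^1(\FF_p)$.
\end{definition}

Averages over $y$ will always omit the poles of the functions involved. Our main result says that, in polynomial configurations, M\"obius maps with distinct poles behave as separate variables.

\begin{theorem}[Main theorem]
\label{thm:main}
Fix $r,k,d\ge1$. Let $\gamma_1,\dots,\gamma_r$ be M\"obius maps over $\FF_p$ with distinct poles, and let $P_{j,l}\in\FF_p[z]$, for $j\in[r]$ and $l\in[k]$, have degree at most $d$.
\begin{enumerate}
\item For any functions $f_{j,l}\colon\FF_p\to\CC$ with $|f_{j,l}|\le1$,
\[
\EE_{x,y}\prod_{j,l}f_{j,l}\bigl(x+P_{j,l}(\gamma_j(y))\bigr)
=\EE_{x,z_1,\dots,z_r}\prod_{j,l}f_{j,l}\bigl(x+P_{j,l}(z_j)\bigr)+o(1)
\]
as $p\to\infty$, at a rate depending only on $r,k,d$.
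\end{enumerate}
Suppose further that every $P_{j,l}$ vanishes at $0$.
\begin{enumerate}[resume]
\item If $A\subseteq\FF_p$ has density at least $\delta>0$, and $p$ is large in terms of $r,k,d,\delta$, then $A$ contains all the points $x+P_{j,l}(\gamma_j(y))$ for $\gg_{r,k,d,\delta}p^2$ pairs $(x,y)$.
\item If $\FF_p$ is coloured with $m$ colours, and $p$ is large in terms of $r,k,d,m$, then $y$ and all these points have the same colour for $\gg_{r,k,d,m}p^2$ pairs $(x,y)$.
\end{enumerate}
\end{theorem}

For example, a set of density $\delta$ contains $(\delta^{k+1}+o(1))p^2$ configurations
\[
x,\quad x+\frac1{y+1},\quad\dots,\quad x+\frac1{y+k}.
\]
It also contains $k$-term arithmetic progressions with a common first term and with differences $y,1/y,1/(y+1),\dots,1/(y+r)$.

\begin{remark}
Two M\"obius maps with the same pole differ by an affine map, and the theorem can then fail: the set $\{2,4,\dots,p-1\}$ never contains both $x+y$ and $x+y+1$. It also fails if a single shift is allowed to depend on two of the $\gamma_j$; see Section \ref{sec:example}.
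\end{remark}

The proof passes through the periodic nilsequences of Candela and Sisask \cite{cs} and Manners \cite{manners}. Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. We call $g\colon\ZZ\to G$ \emph{polynomial of degree at most $d$} if $\log g$ is such a polynomial, and \emph{$p$-periodic} if $g(n+p)g(n)^{-1}\in\Gamma$ for all $n$. For such a $g$ and a continuous $F\colon\Gamma\backslash G\to\CC$, the function $n\mapsto F(\Gamma g(n))$ on $\FF_p$ is a \emph{periodic nilsequence of type $(G,\Gamma,F,d)$}.

We deduce Theorem \ref{thm:main} from two results. The first is a higher-order form of cancellation in Kloosterman sums.

\begin{theorem}
\label{thm:nil}
Let $\psi_1,\dots,\psi_r$ be periodic nilsequences on $\FF_p$, and let $\gamma_1,\dots,\gamma_r$ be M\"obius maps with distinct poles. Then
\[
\EE_y\prod_{j=1}^r\psi_j(\gamma_j(y))=\prod_{j=1}^r\EE_z\psi_j(z)+o(1)
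\]
as $p\to\infty$, at a rate depending only on the types of the $\psi_j$.
\end{theorem}

The second shows that there are no other obstructions. Call a family of rational functions $\varphi_0,\dots,\varphi_k$ over a field \emph{triangular} if all its poles lie on the projective line over that field, and for each $i\ge1$ the differences $\varphi_i-\varphi_j$, $j<i$, have a pole in common.

\begin{theorem}
\label{thm:control}
For all $k,d\ge1$ and $\delta>0$ there exist $s\ge1$ and $c>0$ with the following property. If $\varphi_0,\dots,\varphi_k\in\FF_p(y)$ is a triangular family of degree at most $d$, and $f_i\colon\FF_p\to\CC$ satisfy $|f_i|\le1$ and $|\EE_{x,y}\prod_i f_i(x+\varphi_i(y))|\ge\delta$, then $\|f_i\|_{U^s}\ge c$ for every $i$.
\end{theorem}

The key step for Theorem \ref{thm:control}, Lemma \ref{lem:step}, is a finitary relative of the reduction of multiple mixing problems to the zero entropy case, an argument going back to Thouvenot (see \cite{dlr,rokhlin}). Arrays of sums of configurations, and the incompatibility of small entropy with a Hoeffding-type bound, also appear in the recent solution of Rokhlin's problem \cite{rokhlin}. We use no result from these papers. Our arguments are qualitative, and do not give the power savings obtained in \cite{bc,hl,peluse}.

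\section{Deduction of Theorem \ref{thm:main}}
\label{sec:deduction}

We work throughout in an ultraproduct $\FF$ of fields $\FF_p$ with $p\to\infty$. This is an uncountable field of characteristic zero. Each $\FF^n$ carries its Loeb probability measure $\mu$. Fubini's theorem holds, and every bounded measurable function agrees almost everywhere with an ultralimit of uniformly bounded functions (see, for example, \cite{es}). All functions below are bounded and measurable, and by multilinearity we take them to be real. Write $T^tf(x)=f(x+t)$, and call $f$ \emph{uniform} if $\|f\|_{U^s}=0$ for every $s$.

Let $\cN$ be the set of ultralimits of periodic nilsequences whose type does not vary with $p$. It is an algebra containing the constants. It is closed under applying continuous functions, and under $\psi\mapsto\psi\circ P$ for $P\in\FF[z]$. Let $\cZ$ be the $\sigma$-algebra it generates and put $\Pi=\EE(\,\cdot\mid\cZ)$, which commutes with every $T^t$.

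Manners' inverse theorem \cite{manners} states that if $|f|\le1$ and $\|f\|_{U^s(\ZZ/p\ZZ)}\ge\delta$, then $f$ has correlation $\gg_{s,\delta}1$ with a periodic nilsequence whose data $(G,\Gamma,d)$ come from a finite list depending on $s,\delta$, and whose function $F$ is bounded by $1$ and $O_{s,\delta}(1)$-Lipschitz. Conversely, correlation with a periodic nilsequence of fixed type forces some fixed Gowers norm to be large (\cite[Appendix G]{gtz4}, \cite[Theorem 3.1]{bloom}). Using the Arzel\`a--Ascoli theorem to fix $F$, we obtain
\[
f\text{ is uniform}\iff\Pi f=0 .
\]

Given $\varphi_0,\dots,\varphi_k\in\FF(y)$, set
\[
\Lambda(f_0,\dots,f_k)=\iint\prod_i f_i(x+\varphi_i(y))\,dx\,dy ,
\]
and say that the family is \emph{controlled} if $\Lambda$ vanishes whenever one of the $f_i$ is uniform. By taking ultralimits of counterexamples, Theorem \ref{thm:control} is equivalent to the statement that triangular families over any such $\FF$ are controlled. Likewise, Theorem \ref{thm:nil} is equivalent to the same formula over $\FF$, for $\psi_j\in\cN$, with no error term.

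We need two standard lemmas.

\begin{lemma}
\label{lem:relative}
If $\varphi_0,\dots,\varphi_k$ is controlled, then for any $f_0,\dots,f_k$ and almost every $y$,
\begin{equation}
\label{eq:relative}
\Pi\Bigl(\prod_iT^{\varphi_i(y)}f_i\Bigr)=\prod_iT^{\varphi_i(y)}\Pi f_i .
\end{equation}
\end{lemma}

\begin{proof}
Writing $f_i=\Pi f_i+(f_i-\Pi f_i)$, it is enough to show that if some $f_j$ is uniform then so is $\prod_iT^{\varphi_i(y)}f_i$, for almost every $y$. For $h\in\FF^s$ put $\Delta_hf=\prod_{\omega\in\{0,1\}^s}T^{\omega\cdot h}f$. Then
\[
\int\Bigl\|\prod_iT^{\varphi_i(y)}f_i\Bigr\|_{U^s}^{2^s}dy=\int\Lambda(\Delta_hf_0,\dots,\Delta_hf_k)\,dh .
\]
The right side vanishes, since $\int\|\Delta_hf_j\|_{U^t}^{2^t}dh=\|f_j\|_{U^{s+t}}^{2^{s+t}}=0$ for all $t$, so that $\Delta_hf_j$ is uniform for almost every $h$.
\end{proof}

\begin{lemma}
\label{lem:pet}
Any family of polynomials $Q_0,\dots,Q_k\in\FF[y]$ with non-constant pairwise differences is controlled.
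\end{lemma}

\begin{proof}
This is Bergelson's PET induction \cite{pet}, which we recall because the coefficients are arbitrary. The case $k=0$ is trivial, so suppose $k\ge1$ and $f_1$ is uniform. Subtracting a $Q_j$ that maximizes $\deg(Q_1-Q_j)$, we may assume that $Q_0=0$ and that $Q_1$ has the largest degree $d$. Let $w_e$ be the number of distinct leading coefficients among the $Q_i$ of degree $e$. We induct on $(w_d,\dots,w_1)$ in lexicographic order. If $d=1$, the claim is the generalized von Neumann inequality.

If $d\ge2$, Cauchy--Schwarz in $x$ removes $f_0$ and leaves an average over $h$ of expressions with shifts $Q_i(y)$ and $Q_i(y+h)$, $i\ge1$. Merge the two factors belonging to each linear $Q_i$. For all but finitely many $h$, the remaining shifts have non-constant differences. Subtract from them some $Q_l(y)$, $l\ge1$, of least degree, chosen if possible not to have the same leading term as $Q_1$. Then $w_{\deg Q_l}$ drops by one and the higher $w_e$ are unchanged. For all but finitely many $h$, the shift $Q_1(y+h)-Q_l(y)$, which carries $f_1$, has the largest degree. So the inductive hypothesis applies.
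\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:nil} and \ref{thm:control}]
We pass to the ultralimit of a sequence of counterexamples. Write $\gamma=(\gamma_1,\dots,\gamma_r)$, and for a tuple $f=(f_{j,l})$ and $z\in\FF^r$ put
\[
c_f(z)=\int\prod_{j,l}f_{j,l}(x+P_{j,l}(z_j))\,dx .
\]
We claim that for any tuples $f^1,\dots,f^m$,
\begin{equation}
\label{eq:moments}
\int\prod_{t=1}^mc_{f^t}(\gamma(y))\,dy=\int\prod_{t=1}^mc_{f^t}(z)\,dz .
\end{equation}

Absorb the constant terms of the polynomials into the functions, and merge factors with equal shifts. We are left with one factor $f_0(x)$ and, for each $j$, a block of factors whose polynomials are distinct, non-zero and vanish at $0$. The family consisting of $0$ followed by the $P_{j,l}\circ\gamma_j$ is triangular, because the difference between $P_{j,l}\circ\gamma_j$ and any other member is singular at the pole of $\gamma_j$. By Theorem \ref{thm:control} and Lemma \ref{lem:relative}, applying $\Pi$ to every function leaves $c_f(\gamma(y))$ unchanged for almost every $y$.

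It also leaves $c_f(z)$ unchanged for almost every $z$. Indeed, fix all coordinates other than $z_j$, and regard the factors outside block $j$ as a single function of $x$. Lemmas \ref{lem:relative} and \ref{lem:pet} then allow us to apply $\Pi$ throughout block $j$. Once this is done for every $j$, we may apply it to $f_0$ too.

By approximation in $L^2$, we may now assume that all the functions lie in $\cN$. Expand $\prod_tc_{f^t}(z)$ as an integral over $(x_1,\dots,x_m)$. For fixed $x_1,\dots,x_m$, the integrand has the form $\prod_j\psi_j(z_j)$ with $\psi_j\in\cN$. So \eqref{eq:moments} follows from Theorem \ref{thm:nil}.

The case $m=1$ gives (i), and (ii) follows from (i) and Theorem \ref{thm:bl}. For (iii), discard the colour classes of measure zero, call the rest $A_1,\dots,A_m$, and let every entry of $f^t$ be $1_{A_t}$. The right side of \eqref{eq:moments} is positive, by Theorem \ref{thm:bl} applied to $A_1\times\dots\times A_m$. So the set of $y$ for which every $c_{f^t}(\gamma(y))$ is positive has positive measure, and meets some $A_t$ in positive measure. Thus $\int_{A_t}c_{f^t}(\gamma(y))\,dy>0$, which proves (iii).
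\end{proof}

\section{A grid of substitutions}
\label{sec:grid}

Both remaining proofs use a large family of values of $y$ that is unconstrained as seen from the pole at $\infty$, but highly redundant as seen from the other poles.

Let $\alpha_1,\dots,\alpha_r\in\FF$ with $r\ge1$, and let $\FF_0$ be a countable subfield of $\FF$. As $\FF$ is uncountable, we can fix $v\in\FF$ transcendental over $\FF_0$. For an ordinary positive integer $N$ and $n\in[N]^r$, define
\[
a_n=\sum_{j=1}^rn_jN^j,\qquad b_n=\sum_{j=1}^r\alpha_jn_jN^j,\qquad y_n=y_n(u)=\frac{u+b_n}{v+a_n}.
\]
The integers $a_n$ are distinct, and each map $u\mapsto y_n(u)$ preserves $\mu$.

\begin{lemma}
\label{lem:grid}
The points $y_n$ have the following properties.
\begin{enumerate}
\item For all but finitely many $u$, the quantity $1/(y_n-\alpha_j)$ is an affine function of $n_j$ when the other coordinates of $n$ are fixed.
\item If $Q_n\in\FF_0[y]$ vanish at $0$ and are not all zero, then $\sum_nQ_n(y_n)$ is a non-constant polynomial in $u$ whose leading coefficient is not an integer.
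\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\frac1{y_n-\alpha_j}=\frac{v+a_n}{u-\alpha_jv+b_n-\alpha_ja_n},
\]
and the denominator does not depend on $n_j$. This gives (i). For (ii), let $e\ge1$ be the largest degree of the $Q_n$, and $c_n$ the coefficient of $y^e$ in $Q_n$. The coefficient of $u^e$ in the sum is $\sum_nc_n(v+a_n)^{-e}$. Since the $a_n$ are distinct, this is a non-constant rational function of $v$ over $\FF_0$, and so is transcendental over $\FF_0$.
\end{proof}

To exploit the redundancy we use a form of Hoeffding's inequality.

\begin{lemma}
\label{lem:hoeffding}
Let $\cB$ be a $\sigma$-algebra, and let $\xi_1,\dots,\xi_n\colon\FF\to[-1,1]$ satisfy $\EE(\prod_{i\in J}\xi_i\mid\cB)=0$ for every non-empty $J\subseteq[n]$. If $w_{a,i}\colon\FF\to[-1,1]$ are $\cB$-measurable for $a\in[L]$ and $i\in[n]$, then
\[
\int\max_{a\in[L]}\sum_{i=1}^nw_{a,i}\xi_i\le\sqrt{2n\log L}.
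\]
\end{lemma}

\begin{proof}
For $t>0$ and $|x|\le1$ we have $e^{tx}\le\cosh t+x\sinh t$. Multiplying these bounds and expanding gives $\int\exp(t\sum_iw_{a,i}\xi_i)\le(\cosh t)^n\le e^{nt^2/2}$ for each $a$. By Jensen's inequality, the integral in question is at most $t^{-1}\log L+nt/2$. Now optimize in $t$.
\end{proof}

\section{The proof of Theorem \ref{thm:nil}}
\label{sec:nil}

A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\RR$ with $\eta(\Gamma)\subseteq\ZZ$. There are countably many. Suppose $g$ is $p$-periodic of degree at most $d<p$, and write $\eta(g(n))=\sum_{i\le d}\theta_i\binom ni$. Taking differences and inducting downwards on $i$ shows that $p\theta_i\in\ZZ$ for $i\ge1$. Hence
\[
\eta(g(n))\equiv\eta(g(0))+P_\eta(n)/p\pmod1
\]
for a unique $P_\eta\in\FF_p[y]$ of degree at most $d$ with $P_\eta(0)=0$. When $g$ varies with $p$, we also write $P_\eta$ for the ultralimit in $\FF[y]$. It is additive in $\eta$.

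The Green--Tao equidistribution theorem \cite[Theorem 2.9]{gt} states that if $(\Gamma g(n))_{n\in[p]}$ is not $\delta$-equidistributed with respect to Lipschitz test functions, then $\|\theta_i\|_{\RR/\ZZ}\ll p^{-i}$ for all $i\ge1$, for some non-zero $\eta$ in a finite set. This set and the implied constant depend only on $G,\Gamma,d,\delta$. (Our maps are polynomial in the sense of \cite{gt} for the filtration that repeats each term of the lower central series $d$ times.) For periodic $g$ and large $p$, the conclusion makes $P_\eta$ a bounded integer multiple of $y$. So in the limit we have the following criterion.
\begin{equation}
\label{eq:gt}
\text{If $P_\eta\notin\ZZ y$ for all $\eta\ne0$, then }\int_\FF F(\Gamma g(u))\,du=\int_{\Gamma\backslash G}F\ \text{ for all continuous $F$.}
\end{equation}

\begin{lemma}
\label{lem:free}
For each $\psi\in\cN$ there is a countable subfield $\FF_0$ such that, for any grid constructed from $\FF_0$ and any non-empty $J\subseteq[N]^r$,
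\[
\int\prod_{n\in J}\psi(y_n(u))\,du=\Bigl(\int\psi\Bigr)^{|J|}.
\]
\end{lemma}

\begin{proof}
Represent $\psi$ as an ultralimit of functions $F(\Gamma g(\cdot))$, with $\dim G$ as small as possible. We first show that $P_\eta\ne0$ for every $\eta\ne0$. This is a simple case of the factorization of periodic nilsequences in \cite{cs}.

Suppose $P_\eta=0$ with $\eta\ne0$. Dividing $\eta$ by an integer, we may assume that $\eta(\beta)=1$ for some $\beta\in\Gamma$. For each $p$, write $g(0)=\beta_0h$ with $\beta_0\in\Gamma$ and $h$ in a fixed compact set, and put
\[
g'(n)=\beta_0^{-1}g(n)h^{-1},\qquad g''(n)=\beta^{-\eta(g'(n))}g'(n).
\]
For a set of $p$ in the ultrafilter, $\eta\circ g'$ is integer-valued. Then $g''$ is a polynomial map of bounded degree into $H=\ker\eta$, it is $p$-periodic for the lattice $\Gamma\cap H$, and $\Gamma g(n)=\Gamma g''(n)h$. If $h_\infty\in G$ is the limit of the elements $h$, then $\psi$ is represented on $H$ by the function $x\mapsto F(\Gamma xh_\infty)$. This contradicts minimality.

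Let $\FF_0$ be generated by the coefficients of all the $P_\eta$. The map $u\mapsto(g(y_n(u)))_{n\in J}$ into $G^J$ is an ultralimit of periodic polynomial maps. The polynomial attached to a horizontal character $(\eta_n)_{n\in J}$ is $\sum_nP_{\eta_n}(y_n(u))$, minus its constant term. By Lemma \ref{lem:grid}(ii) the criterion \eqref{eq:gt} applies, and the integral in the statement equals $(\int_{\Gamma\backslash G}F)^{|J|}$. The case $|J|=1$ shows that $\int_{\Gamma\backslash G}F=\int\psi$.
\end{proof}

The next lemma is the well-known fact that nilsequences have polynomial complexity.

\begin{lemma}
\label{lem:cover}
Let $\psi\in\cN$ with $|\psi|\le1$, and let $\eps>0$ and $N\ge2$. There is a set of $N^{O_{\psi,\eps}(1)}$ vectors in $[-1,1]^N$ such that every sequence $(\psi(a+bt))_{t\in[N]}$, with $a,b\in\FF$, is uniformly within $\eps$ of one of them.
\end{lemma}

\begin{proof}
Each such sequence is a limit of sequences $F(\Gamma g(t))$, with $g$ polynomial for a fixed rational filtration. The $\Gamma$-valued polynomial maps are co-compact in the group of all polynomial maps for this filtration \cite[Lemma C.1]{gtz}. So we may assume that $\log g$ has bounded degree and bounded coefficients. By the Baker--Campbell--Hausdorff formula, for $t\in[N]$ the point $\Gamma g(t)$ is an $N^{O(1)}$-Lipschitz function of these coefficients. As $F$ is uniformly continuous, it suffices to round them to precision $N^{-O_{\psi,\eps}(1)}$.
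\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
The case of one map is trivial. Label the maps $\gamma_0,\dots,\gamma_r$, with $r\ge1$, and assume $|\psi_j|\le1$. By induction on $r$, it suffices to treat the case $\int\psi_0=0$. After a M\"obius change of variable, $\gamma_0(y)=y$, and each other $\gamma_j(y)$ is an affine function of $1/(y-\alpha_j)$ for some $\alpha_j\in\FF$. Put $\Psi=\prod_{j\ge1}\psi_j\circ\gamma_j$.

Form the grid for $\alpha_1,\dots,\alpha_r$, with $\FF_0$ given by Lemma \ref{lem:free} for $\psi_0$. For each $j$, Lemma \ref{lem:grid}(i) allows us to apply Lemma \ref{lem:cover} to $\psi_j(\gamma_j(y_n))$ on each of the $N^{r-1}$ lines in direction $j$. So there is a list of $\exp(O_\eps(N^{r-1}\log N))$ vectors, independent of $u$, such that for almost every $u$ the vector $(\Psi(y_n))_n$ is uniformly within $r\eps$ of one of them.

By Lemma \ref{lem:free}, the functions $\xi_n=\psi_0(y_n)$ satisfy the hypothesis of Lemma \ref{lem:hoeffding} with $\cB$ trivial. Therefore
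\[
\int\psi_0\Psi=\int\EE_{n\in[N]^r}\,\psi_0(y_n)\Psi(y_n)\,du\le r\eps+O_\eps\bigl(\sqrt{(\log N)/N}\bigr).
\]
Letting $N\to\infty$ and then $\eps\to0$ gives $\int\psi_0\Psi\le0$. The same holds for $-\psi_0$, so the integral is zero.
\end{proof}

\section{The proof of Theorem \ref{thm:control}}
\label{sec:control}

We show by induction on $k$ that a triangular family $\varphi_0,\dots,\varphi_k$ over $\FF$ is controlled. The case $k=0$ is trivial. Let $D$ be the largest degree of a difference $\varphi_i-\varphi_j$. These differences are non-constant, so
\begin{equation}
\label{eq:fibres}
\int h(\varphi_i(y)-\varphi_j(y))\,dy\le D\int h\qquad\text{for $h\ge0$ and $i\ne j$.}
\end{equation}
For $k=1$ this gives $|\Lambda(f_0,f_1)|\le D\int|\langle f_0,T^tf_1\rangle|\,dt\le D\|f_0\|_{U^2}\|f_1\|_{U^2}$, as required.

Now let $k\ge2$, and suppose the family is not controlled. Every proper subfamily is triangular, so by induction \eqref{eq:relative} holds for it. After changes of variable in $x$ and $y$, we may assume that $\varphi_k=0$ and that $\varphi_0,\dots,\varphi_{k-1}$ all have a pole at $\infty$.

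The plan is to choose uniform functions that nearly maximize $\Lambda$. Their values at a point $b$ turn out to be predictable from a description of their values at the points $b+\varphi_i(y)$, $i<k$, at the cost of a constant factor in the length of the description. On the grid, the number of points we can predict grows faster than this cost.

\subsection{A near-extremal tuple}

Put $|f|_\cZ=(\Pi(f^2))^{1/2}$ and $\|f\|_*=\||f|_\cZ\|_{L^k}$. Note that $\|f\|_1\le\|f\|_2\le\|f\|_*$. We claim that for each $j$,
\begin{equation}
\label{eq:bounded}
|\Lambda(f_0,\dots,f_k)|\le D\|f_j\|_1\prod_{i\ne j}\|f_i\|_* .
\end{equation}
Split the indices other than $j$ into non-empty sets $I$ and $I'$, and write $F_i=T^{\varphi_i(y)}|f_i|$. The conditional Cauchy--Schwarz inequality and \eqref{eq:relative} give, for almost every $y$,
\[
\Pi\Bigl(\prod_iF_i\Bigr)\le\Pi\Bigl(F_j\prod_{i\in I}F_i^2\Bigr)^{1/2}\,\Pi\Bigl(F_j\prod_{i\in I'}F_i^2\Bigr)^{1/2}=(\Pi F_j)\prod_{i\ne j}|F_i|_\cZ .
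\]
Integrate, shift $x$ by $-\varphi_j(y)$, and apply H\"older's inequality in $y$ together with \eqref{eq:fibres}. This proves \eqref{eq:bounded}.

Let $\lambda$ be the supremum of $\Lambda(f_0,\dots,f_k)$ over uniform functions with $\|f_i\|_*\le1$. By \eqref{eq:bounded}, $\lambda\le D$. If one argument of $\Lambda$ is $\cZ$-measurable and another is uniform, then $\Lambda$ vanishes, by \eqref{eq:relative} for the subfamily omitting the former. Since the family is not controlled, it follows that $\lambda>0$.

Set $M=4kD/\lambda$ and $\eps=\lambda/(8kM^k)$. Choose $\eta\in(0,1/4)$ so small that, for $a\in[0,1]$,
\begin{equation}
\label{eq:eta}
a^{1+1/k}+(1-a)^{1+1/k}\ge1-2\eta\quad\Longrightarrow\quad\min(a,1-a)<\frac{\eps^k}{k+1}.
\end{equation}
For the rest of the proof, fix uniform $f_0,\dots,f_k$ with $\|f_i\|_*\le1$ and $\Lambda(f_0,\dots,f_k)\ge(1-\eta)\lambda$. Fix also $K\ge1$ with $|f_i|\le K$ for all $i$.

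Let $\tau\colon\RR\to[-M,M]$ be the nearest point map. Since $\|f_i-\tau(f_i)\|_1\le1/M$, the bound \eqref{eq:bounded} gives $\Lambda(\tau(f_0),\dots,\tau(f_{k-1}),f_k)\ge\lambda/2$. So the set
\[
Y=\Bigl\{y:\int f_k\prod_{i<k}T^{\varphi_i(y)}\tau(f_i)\ge\lambda/4\Bigr\}
\]
has positive measure. In particular, $\|f_k\|_2\ge\lambda/(4M^k)\ge2\eps$.

\subsection{Compression}

For a finite measurable partition $\cP$ of $\FF$ and $b\in\FF$, write
\[
g_{i,b}=\EE(T^bf_i\mid\cZ\vee\cP),\qquad h_{i,b}=T^bf_i-g_{i,b}.
\]
Both functions are uniform, since $\Pi$ annihilates them. Say that $\cP$ \emph{predicts} $b$ if $\|h_{i,b}\|_2\le\eps$ for every $i$. Any refinement of $\cP$ then predicts $b$ too.

\begin{definition}
A finite set $B\subseteq\FF$ is \emph{$R$-compressible} if, for every probability measure $\nu$ on $B$, there is a partition with at most $e^R$ cells that predicts a set of points of $\nu$-measure at least $1/2$.
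\end{definition}

Subsets of $R$-compressible sets are $R$-compressible. Rounding the values of the $T^bf_i$ shows that every finite $B$ is $C_0|B|$-compressible, with $C_0\ge1$ depending only on $k,K,\eps$.

\begin{lemma}
\label{lem:step}
There is a constant $C\ge1$ with the following property. Let $B$ be $R$-compressible, with $R\ge1$. Let $B'$ be a finite set such that for each $b\in B'$ there is a $y\in Y$ with $b+\varphi_i(y)\in B$ for all $i<k$. Then $B'$ is $CR$-compressible.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $B'$, and write $\EE_b$ for the average over $\nu$. We first obtain a weak prediction of $f_k$, and then use extremality to improve it.

\emph{Step 1: a weak prediction.}
For each $b\in B'$ fix a $y$ as in the statement, and put $b_i=b+\varphi_i(y)$. Let $\nu'$ be the average of the laws of $b_0,\dots,b_{k-1}$. Apply the compressibility of $B$ up to $k+1$ times, each time to $\nu'$ conditioned on the points not yet predicted. The common refinement $\cP$ has at most $e^{(k+1)R}$ cells, and it predicts all of $b_0,\dots,b_{k-1}$ with $\nu$-probability at least $1-k2^{-k-1}\ge3/4$.

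For such a $b$, the function $W=\prod_{i<k}\tau(g_{i,b_i})$ is $\cZ\vee\cP$-measurable and bounded by $M^k$. Its $L^2$ distance from $\prod_{i<k}T^{b_i}\tau(f_i)$ is at most $kM^{k-1}\eps\le\lambda/8$. As $y\in Y$, we get $\langle T^bf_k,W\rangle\ge\lambda/8$, and so
\begin{equation}
\label{eq:weak}
\|g_{k,b}\|_2\ge\lambda/(8M^k)\ge\eps .
\end{equation}
This persists when $\cP$ is refined.

\emph{Step 2: regularization.}
Define $\theta$ by $2^{k+1}(2K)^k\theta=\eta\lambda/4$. The energy $\sum_i\EE_b\|g_{i,b}\|_2^2$ is at most $k+1$. If some partition $\cQ$ with $|\cQ|\le|\cP|$ is such that passing to $\cP\vee\cQ$ raises the energy by more than $\theta^2$, replace $\cP$ by $\cP\vee\cQ$, and repeat. There are at most $(k+1)/\theta^2$ steps, and each at most doubles $\log|\cP|$. We end with $\log|\cP|\le CR$, where $C$ depends only on $k$ and $\theta$, and with
\begin{equation}
\label{eq:regular}
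\EE_b\|\EE(h_{i,b}\mid\cZ\vee\cP\vee\cQ)\|_2\le\theta\qquad\text{for all $i$, whenever $|\cQ|\le|\cP|$.}
\end{equation}

\emph{Step 3: mixed terms are small.}
Expand $\Lambda(T^bf_0,\dots,T^bf_k)$ using $T^bf_i=g_{i,b}+h_{i,b}$. Consider a mixed term $\Lambda(\omega_{0,b},\dots,\omega_{k,b})$, meaning one with $\omega_{j,b}=g_{j,b}$ and $\omega_{l,b}=h_{l,b}$ for some indices $j,l$. We claim that
\begin{equation}
\label{eq:mixed}
\EE_b|\Lambda(\omega_{0,b},\dots,\omega_{k,b})|\le(2K)^k\theta .
\end{equation}
Put $t_i=\varphi_i(y)-\varphi_l(y)$. It suffices to prove the same bound, for almost every $y$ and all signs $\sigma_b=\pm1$, for
\[
S=\int\EE_b\,\sigma_b\,h_{l,b}\,(T^{t_j}g_{j,b})\,H_b,\qquad\text{where }H_b=\prod_{i\ne j,l}T^{t_i}\omega_{i,b}.
\]

Apply \eqref{eq:relative} to the subfamily omitting $j$, placing at each index $i$ a monomial in the functions $(\omega_{i,b})_{b\in B'}$. There are countably many choices. So for almost every $y$, the tuples $(h_{l,b})_b$ and $(H_b)_b$ are conditionally independent over $\cZ$. Fix such a $y$. Rounding the $H_b$ with arbitrarily small uniform error, we may assume that they are constant on the cells of a finite partition $\cE$ which is conditionally independent of $(h_{l,b})_b$ over $\cZ$.

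On each cell $A$ of the translated partition $\cP-t_j$, the function $T^{t_j}g_{j,b}$ agrees with a $\cZ$-measurable function bounded by $K$. Hence on $A\cap E$, for $E\in\cE$, the integrand of $S$ agrees with
\[
S_{A,E}=\EE_b\,w_{A,E,b}\,h_{l,b},
\]
where the $w_{A,E,b}$ are $\cZ$-measurable and bounded by $(2K)^k$. By conditional independence,
\[
S\le\sum_{E}\int1_E\max_AS_{A,E}=\sum_E\int\Pi(1_E)\,\Pi\bigl(\max_AS_{A,E}\bigr)\le\int\max_E\Pi\bigl(\max_AS_{A,E}\bigr).
\]
Choose the maximizing $E$ as a $\cZ$-measurable function of $x$. The last integral becomes $\int\max_A\EE_b\,w_{A,b}h_{l,b}$, where the $w_{A,b}$ are again $\cZ$-measurable and bounded by $(2K)^k$. Let $\cQ$ be the partition of $\FF$ according to the maximizing $A$, so that $|\cQ|\le|\cP|$. Then $S\le\EE_b\langle w_b,h_{l,b}\rangle$ for some $\cZ\vee\cQ$-measurable functions $w_b$ bounded by $(2K)^k$. Now \eqref{eq:regular} gives \eqref{eq:mixed}.

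\emph{Step 4: all or nothing.}
By \eqref{eq:mixed} and Markov's inequality, the mixed terms total at most $\eta\lambda$ with $\nu$-probability at least $3/4$. So with probability at least $1/2$, both this and \eqref{eq:weak} hold. We show that $\cP$ predicts any such $b$.

Since $\Lambda(T^bf_0,\dots,T^bf_k)\ge(1-\eta)\lambda$, the definition of $\lambda$ gives
\[
1-2\eta\le\prod_{i=0}^k\|g_{i,b}\|_*+\prod_{i=0}^k\|h_{i,b}\|_* .
\]
Put $u_i=\|g_{i,b}\|_*^k$. We have $|g_{i,b}|_\cZ^2+|h_{i,b}|_\cZ^2=T^b|f_i|_\cZ^2$ and $k\ge2$, so $\|h_{i,b}\|_*^k\le1-u_i$. By the arithmetic--geometric mean inequality, the mean $a$ of $u_0,\dots,u_k$ satisfies the hypothesis of \eqref{eq:eta}. But \eqref{eq:weak} gives $u_k\ge\eps^k$, so $a\ge\eps^k/(k+1)$. Hence $1-a<\eps^k/(k+1)$, and therefore $\|h_{i,b}\|_2^k\le1-u_i<\eps^k$ for every $i$.
\end{proof}

\subsection{Growth on the grid}

For $i<k$, take the partial fraction expansion $\varphi_i=Q_i+\rho_i$. Here $Q_i$ is a non-zero polynomial with $Q_i(0)=0$, and $\rho_i$ is a sum over $j\in[r]$ of polynomials of degree at most $D$ in $1/(y-\alpha_j)$. The $\alpha_j$ lie in $\FF$ by hypothesis, and we may take $r\ge1$. Put $Q_k=\rho_k=0$, and let $q$ be the number of distinct polynomials among $Q_0,\dots,Q_{k-1}$.

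Form the grid for $\alpha_1,\dots,\alpha_r$, with $\FF_0$ generated by the coefficients of the $Q_i$, and with $N$ large. Consider all sums $\sum_nQ^{(n)}(y_n)$ with $Q^{(n)}\in\{Q_0,\dots,Q_k\}$. By Lemma \ref{lem:grid}(ii), different tuples $(Q^{(n)})_n$ give polynomials in $u$ with non-constant differences. So for almost every $u$ their values are distinct and, by Lemmas \ref{lem:relative} and \ref{lem:pet}, the set $V$ of these values satisfies
\begin{equation}
\label{eq:free}
\Pi\Bigl(\prod_{b\in J}T^bf_k\Bigr)=0\qquad\text{for every non-empty }J\subseteq V.
\end{equation}
Each $y_n$ lies in $Y$ with probability $\mu(Y)$. We may therefore fix such a $u$, satisfying also Lemma \ref{lem:grid}(i), for which $I=\{n:y_n\in Y\}$ has size $m\ge\mu(Y)N^r$.

On each line of the grid in direction $j$, the part of $\rho_i(y_n)$ coming from $\alpha_j$ is a polynomial in $n_j$ of degree at most $D$. These polynomials have at most $k(D+1)rN^{r-1}$ coefficients altogether. For any $\sigma\colon I\to\{0,\dots,k\}$, the sum $\sum_{n\in I}\rho_{\sigma(n)}(y_n)$ is a combination of these coefficients with integer weights in $[0,N^{D+1}]$. So these sums take at most $L$ values, where
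\[
\log L=O(N^{r-1}\log N)=o(m)\qquad\text{as }N\to\infty .
\]

For $0\le\ell\le m$ define
\[
B_\ell=\Bigl\{\sum_{n\in I}\varphi_{\sigma(n)}(y_n)\ :\ \sigma\colon I\to\{0,\dots,k\},\ |\sigma^{-1}(k)|=\ell\Bigr\}.
\]
Then $|B_0|\le q^mL$. If $b\in B_\ell$ comes from $\sigma$, and $\sigma(n)=k$, then $b+\varphi_i(y_n)\in B_{\ell-1}$ for all $i<k$. Since $y_n\in Y$, repeated use of Lemma \ref{lem:step} shows that $B_\ell$ is $R$-compressible with
\[
R=C^\ell C_0q^mL .
\]
On the other hand, the maps $\sigma$ defining $B_\ell$ give $\binom m\ell q^{m-\ell}$ distinct values of $\sum_{n\in I}Q_{\sigma(n)}(y_n)$. Pigeonholing on the value of $\sum_{n\in I}\rho_{\sigma(n)}(y_n)$, we find a set $A\subseteq B_\ell$, contained in a translate of $V$, with
\[
|A|\ge\binom m\ell q^{m-\ell}/L .
\]

Take a partition with at most $e^R$ cells that predicts at least half of $A$. At a predicted point, $\|g_{k,b}\|_2^2\ge\|f_k\|_2^2-\eps^2\ge3\eps^2$. On each cell, the $g_{k,b}$ agree with $\cZ$-measurable functions bounded by $K$. So by \eqref{eq:free} and Lemma \ref{lem:hoeffding},
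\[
\eps^2|A|\le\sum_{b\in A}\|g_{k,b}\|_2^2=\int\sum_{b\in A}g_{k,b}\,T^bf_k\le K^2\sqrt{2|A|R}.
\]
Thus $|A|\ll R$, with a constant independent of $N$ and $\ell$. As $\binom m\ell\ge(m/\ell)^\ell$ for $\ell\ge1$, this gives
\[
\Bigl(\frac m{Cq\ell}\Bigr)^\ell\ll L^2=e^{o(m)} .
\]
For $\ell=\lfloor m/(2Cq)\rfloor$ the left side is at least $2^\ell$, which is a contradiction once $N$ is large. This proves Theorem \ref{thm:control}.\qed

\section{An example}
\label{sec:example}

We illustrate the argument with the configuration
\[
x,\quad x+y,\quad x+\frac1y,\quad x+\frac1{y+1}.
\]
By the Weil bound its three shifts are jointly equidistributed. The following finite form of Ledrappier's example \cite{ledrappier} shows that equidistribution alone does not determine such counts in cyclic groups.

Let $g$ be a primitive root modulo an odd prime $q$, and work in $\ZZ/(q-1)\ZZ$. Define $Z(y)$, for all but one $y$, by $g^{Z(y)}=1+g^y$. The pair $(y,Z(y))$ is equidistributed with square-root cancellation, since the relevant sums are Jacobi sums. The function $f(x)=e(g^x/q)$ has $U^s$ norm $o(1)$ for every fixed $s$, because its derivatives are the functions $e(g^x\prod_i(g^{h_i}-1)/q)$. Nevertheless,
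\[
f(x)f(x+y)\overline{f(x+Z(y))}=1 .
\]

The corresponding danger for our configuration is a relation
\[
\chi(y)=c_0+c_1\chi(1/y)+c_2\chi(1/(y+1)),
\]
where $\chi$ is a non-trivial character of $(\FF_p,+)$ with values in a finite field. Informally, the grid excludes this by a dimension count. With $\alpha_1=0$ and $\alpha_2=-1$, the elements $1/y_n$ and $1/(y_n+1)$ lie in a group with $4N$ generators. The relation would make the $N^2$ quantities $\chi(y_n)$ rational functions of only $4N$ others, although the $y_n$ satisfy no non-trivial linear relation over $\ZZ$. Section \ref{sec:control} makes a count of this kind for arbitrary functions, with the length of a description in place of dimension.

The configuration $x$, $x+y$, $x+1/y$, $x+y+1/y$ shows why each shift in Theorem \ref{thm:main} may involve only one M\"obius map. It satisfies
\[
x^2-(x+y)^2-(x+1/y)^2+(x+y+1/y)^2=2 .
\]
So if $a=\lfloor p/4\rfloor$ and $p$ is large, the set $\{x:\|ax^2/p\|_{\RR/\ZZ}<1/10\}$ has density close to $1/5$ and contains no copy of it.

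This last family is not triangular, and our argument does not decide whether it is controlled by Gowers norms. Nor does it treat functions with poles outside $\PP^1(\FF_p)$, for which the grid of Section \ref{sec:grid} is unavailable.

\end{document}
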